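\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{existence}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\DeclareMathOperator{\interior}{int}

\title{Bridge position of $3$-manifolds as satellites of the unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aranda, Blackwell, Kim, Naylor, and
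Pongtanapaisan that every closed $3$-manifold smoothly embedded in the $5$-sphere can
be isotoped into bridge position. Each convex $4$-polytope gives a bridge
quadrisection of the unknotted $3$-sphere. For a suitable polytope, the given
$3$-manifold inherits a bridge quadrisection when it is placed in a tubular
neighborhood of this unknot.
\end{abstract}

\maketitle

\section{Introduction}

Bridge position describes a knotted object by recording how unknotted pieces are glued
together. A link in $S^3$ splits into two trivial tangles. Meier and Zupan \cite{MZ17}
showed that a surface in $S^4$ splits into three trivial disk systems, one in each
sector of the genus-zero trisection of Gay and Kirby \cite{GK16}. In dimension five,
trisections are replaced by the \emph{quadrisections} of Ben Aribi, Courte, Golla, and
Moussard \cite{BCGM23}. Aranda, Blackwell, Kim, Naylor, and Pongtanapaisan
\cite{ABKNP26} used these to define \emph{bridge quadrisections} of $3$-manifolds in
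$S^5$, which encode an embedding by four trivial tangles. Their main result is that
such decompositions always exist.

In this paper, we prove that result by a direct construction. The $3$-manifold need not
be orientable or connected.

\begin{existence}
Every closed $3$-manifold $Y$ smoothly embedded in $S^5$ is isotopic to one in bridge
position. That is, $Y$ admits a bridge quadrisection.
\end{existence}

We know of two earlier proofs. The original one \cite{ABKNP26} uses Morse theory to
describe $Y$ by a surface in $S^4$ with two systems of compressing disks. It then
rearranges and stabilizes these data using a calculus of perturbations and tubings
built on work of Aranda and Engelhardt \cite{AE24}. More recently, Courte, Moussard,
Ren, and Zhou \cite{CMRZ26} established bridge position for submanifolds of codimension
at least two in any multisected manifold. They argue by induction on dimension, which
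requires a relative version of the theorem for multisections with corners. Within each
dimension they remove ambient handles one at a time, and control the effect of each
removal on the other sectors with a lexicographic complexity.

The proof given here needs no induction, relative theory, or calculus of moves. The
only manifold that we quadrisect by hand is the unknotted $3$-sphere $U$. A convex
$4$-polytope cuts $U$ into convex handles, and we write down an embedding of $U$ that
meets the $i$th sector of $S^5$ in the $i$-handles. We then shrink $Y$ into a ball
inside the tube $U\times D^2$. If $Y$ is close to a polyhedron and the polytope fits the
projection of that polyhedron, then over each intersection of handles $Y$ is close to a
union of cones, and is a trivial disk system. This already puts $Y$ in bridge position.

Several of the ingredients have precedents. Building a bridge position of a satellite
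from one of its companion goes back to Schubert \cite{Sch54}, and Lambert-Cole and Meier
\cite{LM18} treat push-offs of bridge trisected surfaces. Proposition~\ref{prop:unknot}
is in the spirit of the theorem of Meier, Thompson, and Zupan \cite{MTZ20} that every
Tait-colored cubic graph comes from a bridge trisection of an unknotted surface.
Rubinstein and Tillmann \cite{RT20} construct multisections from colored triangulations,
and our convex handles are dual to the classical polytopal realization of a barycentric
subdivision \cite{ES74}. Section~\ref{sec:existence} uses Whitehead's secant
approximations and transverse planes \cite{Whi40,Whi61}, and the radial flow familiar
from Milnor's cone theorem \cite{Mil68}.

\begin{remark}
We obtain the existence theorem of \cite{ABKNP26} in full, but not its extension in
\cite{CMRZ26} to other ambient manifolds and dimensions. We make no attempt to keep the
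bridge number small.
\end{remark}

\subsection*{Organization}
In Section~\ref{sec:decompositions}, we recall the definitions and show that satellites
inherit bridge position. In Section~\ref{sec:unknot}, we quadrisect the unknot using a
polytope. In Section~\ref{sec:existence}, we prove Theorem~\ref{thm:main}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Decompositions of satellites}\label{sec:decompositions}

Manifolds are smooth, and corners are rounded whenever we discuss diffeomorphism types.
We write $D^2$ for the unit disk and $[x]=x/|x|$ for a nonzero vector $x$.

\subsection{Trivial disk systems}

A \emph{trivial $d$-disk system} in a $(d+2)$-ball $B$ is a finite, possibly empty,
union of disjoint properly embedded $d$-disks that is boundary parallel. This means that
the disks cobound disjoint $(d+1)$-balls with disks in $\partial B$; we call these balls
\emph{traces}. When $d=1$ we speak of a \emph{trivial tangle}. When $d=0$ we allow any
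finite set of interior points.

\begin{example}\label{ex:graphs}
A finite union of disjoint graphs of maps $D^d\to\interior D^2$ is trivial in
$D^d\times D^2$. Indeed, since $D^d$ is contractible, a fiber-preserving isotopy makes
the maps constant. Disjoint arcs from their values to $\partial D^2$ then give traces.
\end{example}

\begin{lemma}\label{lem:tube}
Let $\Dcal$ be a trivial $d$-disk system in a ball $B$, where $d\geq1$, with tubular
neighborhood $\Dcal\times D^2$. If $E\subset\Dcal\times\interior D^2$ meets each
component of $\Dcal\times D^2$ in a trivial $d$-disk system, then $E$ is trivial in $B$.
\end{lemma}

\begin{proof}
Thicken the traces of $\Dcal$ to disjoint balls. The ball $N$ containing a component $D$
is a copy of $D\times D^2$ with core $D$. Its boundary lies in $\partial B$, except for a
disk $\Delta=D\times(\text{an arc of }\partial D^2)$. By uniqueness of tubular
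neighborhoods, we may assume that the given tube about $D$ is
$D\times\frac12D^2\subset N$. Hence $E\cap N$ is trivial in $N$. Since
$\partial N\setminus E$ is connected, an isotopy of $N$ fixing $E$ moves the traces of
$E\cap N$ off the disk $\Delta$. They are then traces in $B$.
\end{proof}

\subsection{Bridge position in the \texorpdfstring{$5$}{5}-sphere}

Write points of $S^5\subset\R^6$ as $(w,t,a,b)$ with $w\in\R^3$. For $i=0,1,2,3$, let
$W_i\subset S^5$ be the set where the $i$th entry of
\[
(0,\ t,\ a,\ b)
\]
is maximal, the entries being numbered from $0$. The corresponding regions of
$(t,a,b)$-space are the cones on the facets of a tetrahedron. So, up to a linear change
of coordinates, $S^5=\bigcup_iW_i$ is the \emph{genus-zero quadrisection} of
\cite{BCGM23,ABKNP26}. For a nonempty set $I$ of indices, put $W_I=\bigcap_{i\in I}W_i$.
This is a ball of dimension $6-|I|$ if $|I|\leq3$, and a $2$-sphere if $|I|=4$.

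\begin{definition}[\cite{ABKNP26}]
A closed $3$-manifold $Y\subset S^5$ is in \emph{bridge position} if it is transverse to
every $W_I$, and $Y\cap W_I$ is a trivial disk system in $W_I$ whenever $|I|\leq3$. The
decomposition $(S^5,Y)=\bigcup_i(W_i,Y\cap W_i)$ is then a \emph{bridge quadrisection}.
\end{definition}

The four tangles $Y\cap W_I$ with $|I|=3$ share their endpoints, so they automatically
have the same number of strands.

\begin{proposition}\label{prop:satellite}
Let $U\subset S^5$ be a $3$-sphere in bridge position. Then $U$ has a tubular
neighborhood $U\times D^2$ that meets each $W_i$ in $(U\cap W_i)\times D^2$. Suppose that
$Y\subset U\times\interior D^2$ is a closed $3$-manifold that meets $P\times D^2$
transversely in a trivial disk system, for every component $P$ of every $U\cap W_I$.
Then $Y$ is in bridge position.
\end{proposition}

\begin{proof}
Fix a normal framing of $U$. By transversality, near any $x\in U$ it can be represented
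by vectors in the linear span of the smallest $W_I$ containing $x$. A partition of unity
then gives representatives $\nu_1,\nu_2$ which, for every $I$, lie in the span of $W_I$
near $U\cap W_I$. For small $|z|$, the map $(x,z)\mapsto[x+z_1\nu_1(x)+z_2\nu_2(x)]$
gives the required neighborhood. The last assertion is Lemma~\ref{lem:tube}, applied in
each ball $W_I$.
\end{proof}

\section{Quadrisections of the unknotted \texorpdfstring{$3$}{3}-sphere}
\label{sec:unknot}

In this section, we construct the companion $U$. We first cut $S^3$ into convex handles,
and then embed it in $S^5$ so that the $i$-handles lie in $W_i$.

\subsection{Convex handles}

Let $Z\subset\R^4$ be a convex polytope with $0$ in its interior. Identify $\partial Z$
with $S^3$ by radial projection, and call the nonempty proper faces of $Z$ \emph{cells}.
For each cell $\sigma$, choose a linear form $L_\sigma$ that is at most $1$ on $Z$, with
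equality exactly on $\sigma$. Given $\eps>0$, put
\[
r_\sigma=\eps^{1+\dim\sigma},\qquad
\phi_\sigma=(1+r_\sigma)L_\sigma,\qquad
\phi=\max_\sigma\phi_\sigma,\qquad
h_\sigma=\{x\in S^3:\phi_\sigma(x)=\phi(x)\}.
\]
The \emph{handles} $h_\sigma$ are convex spherical polytopes that cover $S^3$. One can
picture them as the facets obtained by truncating the vertices of $Z$, then its edges,
and so on. A \emph{piece} is a nonempty intersection of handles. Note that every face of
a piece is a piece.

\begin{lemma}\label{lem:handles}
For a suitable $\eps$, the handles of distinct cells $\sigma_0,\dots,\sigma_k$ have a
common point if and only if the cells form a chain, say
$\sigma_0\subset\dots\subset\sigma_k$. In that case their intersection $P$ has dimension
$3-k$, and
\begin{enumerate}
\item the forms $\phi_{\sigma_0},\dots,\phi_{\sigma_k}$ are linearly independent on the
span of $\sigma_k$, so $\sigma_k$ is transverse to $P$,
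\item every cell that meets $P$ contains $\sigma_k$, and
\item $\sigma_k$ contains a point of the relative interior of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute on $\partial Z$. Let $\hat\tau$ be the barycenter of the cell $\tau$, and put
$g_\sigma=1-L_\sigma$, so that $g_\sigma(\hat\tau)=0$ if $\tau\subset\sigma$. Choose
$C\geq1$ with $C^{-1}\leq g_\sigma(\hat\tau)\leq C$ whenever $\tau\not\subset\sigma$, and
take $\eps=1/(4C^2)$. Each $x\in\partial Z$ is a convex combination, with positive
weights, of the barycenters of a unique chain of cells $\Ccal(x)$. We claim that
\begin{equation}\label{eq:star}\tag{$*$}
x\in h_\sigma\quad\Longrightarrow\quad\sigma\in\Ccal(x).
\end{equation}
Suppose that $x\in h_\sigma$ but $\sigma\notin\Ccal(x)$. Since $\phi(x)\geq1$, we have
$g_\sigma(x)\leq r_\sigma$. So the cells of $\Ccal(x)$ not contained in $\sigma$ have
total weight $\mu\leq Cr_\sigma<1$. Let $\rho$ be the largest cell of $\Ccal(x)$ contained
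in $\sigma$. It is a proper face of $\sigma$, so $r_\sigma\leq\eps r_\rho$ and
$g_\rho(x)\leq C\mu\leq r_\rho/4$. This gives the contradiction
\[
\phi_\rho(x)\geq(1+r_\rho)(1-r_\rho/4)\geq1+r_\rho/2>1+r_\sigma\geq\phi_\sigma(x).
\]

By \eqref{eq:star}, handles can meet only if their cells form a chain. Also (2) holds,
since the largest member of $\Ccal(x)$ is the smallest cell containing $x$. For (1), note
that $L_{\sigma_i}(\hat\sigma_j)=1$ exactly when $j\leq i$. Subtracting the last row of
this matrix from the others shows that it is nonsingular.

Finally, by \eqref{eq:star}, each face of the simplex $[\hat\sigma_0,\dots,\hat\sigma_k]$
is covered by the handles belonging to its vertices. The Knaster--Kuratowski--Mazurkiewicz
lemma \cite{KKM29} says that closed sets covering a simplex in this way have a common
point. By \eqref{eq:star}, this point lies in no further handle. Near it, $P$ therefore
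agrees with the great $(3-k)$-sphere $\{\phi_{\sigma_0}=\dots=\phi_{\sigma_k}\}$, which
proves the rest.
\end{proof}

Fix this $\eps$. Let $H_i$ be the union of the handles of the $i$-cells, and put
$H_I=\bigcap_{i\in I}H_i$. Distinct handles in $H_i$ are disjoint, so the components of
the sets $H_I$ are exactly the pieces.

\subsection{From handles to bridge position}

We will embed $S^3$ as a graph over the great sphere $\{a=b=0\}$. This leaves us free to
choose $a$ and $b$, while $t$ must be a height function. The next lemma supplies one. Its
proof takes place in dimension three, where we pass freely between polyhedral and smooth
objects.

\begin{lemma}\label{lem:equator}
There is a diffeomorphism $\theta\colon S^3\to S^3$ whose last coordinate $t$ satisfies
the following conditions.
\begin{enumerate}
\item We have $t<0$ on $H_0\setminus H_1$ and $t>0$ on $H_1\setminus H_0$. For each edge
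$e$ with endpoint $v$, we have $t=\phi_e-\phi_v$ near the polygon $h_v\cap h_e$.
\item The tangles $H_{023}\subset\{t\leq0\}$ and $H_{123}\subset\{t\geq0\}$ are trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the $1$-skeleton of $Z$. By Lemma~\ref{lem:handles}, each $h_v$ is a convex
ball about $v$ that meets $G$ in radial segments. Each $h_e$ is a convex ball that meets
$G$ in one segment, joining the interiors of the two polygons $h_e\cap H_0$. So
$H_0\cup H_1$ is a regular neighborhood of $G$, and $H_{01}$ consists of two meridian
disks for each edge.

A Schlegel diagram of $Z$ draws $G$ with straight edges in
$\R^3=S^3\setminus\{\infty\}$. For a generic vertical direction, no edge is horizontal,
and the vertical line through a vertex meets $G$ only there. Pull the vertices far down by
a vertical shear supported in thin disjoint columns about these lines. Now each edge has a
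single maximum. Moreover, some horizontal plane $F$ crosses each edge twice, and below $F$
the graph consists of one straight cone in each column. Above $F$, the graph is thus a
trivial tangle. By uniqueness of regular neighborhoods, we may assume that $H_0\cup H_1$
is thin and meets $F$ exactly in $H_{01}$, with $H_0$ below and $H_1$ above.

The arcs of $H_{123}$ are disjoint longitudes of the tubes $h_e$, so they form a trivial
tangle above $F$ by Example~\ref{ex:graphs} and Lemma~\ref{lem:tube}. The arcs of
$H_{023}$ lie on the surfaces $\overline{\partial h_v\setminus F}$. Since $h_v$ is a
thickened cone, this surface with any small disk removed is parallel into $F$ within its
own column. Choosing the disk away from the arcs shows that $H_{023}$ is trivial below $F$.

Return to $S^3$, and take the sphere $F\cup\{\infty\}$ to be smooth and to agree with
$\{\phi_e=\phi_v\}$ near each polygon $h_v\cap h_e$. Let $\theta$ carry it to the equator,
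with $H_0$ on the lower side. Adjusting $\theta$ in a collar of the sphere arranges that
$t=\phi_e-\phi_v$ near the polygons.
\end{proof}

\begin{proposition}\label{prop:unknot}
There is an embedding of $S^3$ in $S^5$ whose image is in bridge position, and under which
the preimage of $W_i$ is $H_i$ for each $i$.
\end{proposition}

\begin{proof}
Take $\theta$ and $t$ from Lemma~\ref{lem:equator}. We first find smooth functions
$f_0,\dots,f_3$ on $S^3$ such that
\begin{enumerate}
\item[(i)] $f_i=\phi_\sigma$ near $h_\sigma$ for each $i$-cell $\sigma$,
\item[(ii)] $f_i<\phi$ outside $H_i$, and
\item[(iii)] $f_1-f_0=t$.
\end{enumerate}
These conditions are convex, so by a partition of unity it suffices to meet them near each
point $x$. Define $f_i$ by (i) for those $i$ with $x\in H_i$. If this defines both $f_0$
and $f_1$, then (iii) holds by the choice of $t$. If it defines just one of them, define
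the other by (iii); the sign of $t(x)$ then gives (ii). Take any remaining functions to be
very negative, subject to (iii).

Now define $\Phi\colon S^3\times\R^2\to S^5$ by
\[
\Phi(x,z)=\big[\,\theta(x),\ f_2(x)-f_0(x)+z_1,\ f_3(x)-f_0(x)+z_2\,\big].
\]
This is a diffeomorphism onto the complement of the circle $\{w=0,\ t=0\}$. By (iii),
$\Phi(x,z)$ lies in $W_i$ exactly when the $i$th entry of
\[
\big(f_0(x),\ f_1(x),\ f_2(x)+z_1,\ f_3(x)+z_2\big)
\]
is maximal. By (i) and (ii), the sphere $U=\Phi(S^3\times0)$ meets $W_i$ in the image of
$H_i\times0$. It is transverse to every $W_I$ by (i) and Lemma~\ref{lem:handles}(1).

It remains to check that $U\cap W_I$ is trivial when $|I|\leq3$. The projection
$\Phi(x,z)\mapsto x$ identifies $W_{023}$ with $\{t\leq0\}$ and $W_{123}$ with
$\{t\geq0\}$, so Lemma~\ref{lem:equator}(2) settles these two cases. Every other $I$ is
disjoint from one of the sets $J=\{2\}$, $\{3\}$, $\{0,1\}$. Let $\omega=(1,0)$, $(0,1)$,
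$(-1,-1)$, respectively. Moving $z$ from $0$ to $u\omega$ raises the entries indexed by $J$
by $u$ relative to the others. So, for $u\geq0$, the point $\Phi(x,u\omega)$ lies in $W_I$
exactly when
\[
x\in H_I\qquad\text{and}\qquad u\leq\phi(x)-\max_{j\in J}f_j(x).
\]
Over each component $P$ of $H_I$, this region under a graph is a ball. Its bottom is $P$,
and it meets $\partial W_I$ in the rest of its boundary. These disjoint balls are traces
for $U\cap W_I$.
\end{proof}

\section{Existence of bridge quadrisections}\label{sec:existence}

In this section, we prove Theorem~\ref{thm:main} in three steps. We first move $Y$ close to
a polyhedron $K$. We then show that $Y$ is trivial over any convex set over which $K$ is a
union of cones. Finally, we choose $Z$ so that this applies to all the pieces.

After an isotopy, $Y$ lies in the open unit ball of $\R^5=S^5\setminus\{\infty\}$, and
hence in $\R^3\times\interior D^2$. Let $\pi\colon\R^3\times\R^2\to\R^3$ be the projection.

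\subsection{Polyhedral approximation}

We use the following classical theorem of Whitehead \cite{Whi40}; see also
\cite[Theorems 9.6 and 10.6]{Mun66}.

\begin{theorem}[\cite{Whi40}]\label{thm:whitehead}
Let $Y$ be a closed smooth submanifold of Euclidean space and let $\delta>0$. Then $Y$ has
a smooth triangulation whose secant map, which fixes the vertices and is affine in the
barycentric coordinates of each simplex, is $\delta$-close to the inclusion in the $C^1$
norm on each simplex.
\end{theorem}

Suppose that smooth $3$-manifolds $Y_n\subset\R^5$ converge to a compact set $K$ in the
Hausdorff metric. A \emph{limit plane} at $y\in K$ is a subsequential limit of tangent
spaces $T_{y_n}Y_n$, where $y_n\in Y_n$ and $y_n\to y$. By compactness, every point of $K$
has a limit plane. Likewise, an open condition that holds for all limit planes over a
compact set holds for the tangent spaces of $Y_n$ near that set once $n$ is large.

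\begin{lemma}\label{lem:approximation}
In the open unit ball of $\R^5$, there are a triangulated $3$-manifold $K$ with affine
simplices and smooth submanifolds $Y_n\to K$, each isotopic to $Y$, such that
\begin{enumerate}
\item $\pi$ is injective on each simplex of $K$,
\item every limit plane at $y$ contains the directions of the smallest simplex containing
$y$, and
\item each point of $K$ has a neighborhood in which all limit planes are transverse to one
fixed $2$-plane.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota_0\colon Y\to\R^5$ be the secant map of Theorem~\ref{thm:whitehead} for a small
$\delta$, with its vertices moved slightly so that (1) holds. Smooth $\iota_0$ by
convolution at scale $1/n$ in finitely many charts, and patch the results with a fixed
partition of unity. The resulting maps $\iota_n$ converge uniformly to $\iota_0$. The terms
of $d\iota_n$ that come from differentiating the partition of unity tend to zero, and what
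remains is an average of nearby values of $d\iota_0$.

Hence, if $x_n\to x$ in $Y$, any accumulation point of $d\iota_n(x_n)$ is a convex
combination of the differentials at $x$ of the restrictions of $\iota_0$ to the tetrahedra
containing $x$. These differentials agree along the smallest simplex containing $x$, and
all are close to the differential of the inclusion. So, for large $n$, both $\iota_0$ and
$\iota_n$ differ from the inclusion by maps of small Lipschitz norm. They are therefore
embeddings, and $\iota_n$ is isotopic to the inclusion along a straight line. Put
$K=\iota_0(Y)$ and $Y_n=\iota_n(Y)$. The description of the differentials gives (2), and it
gives (3) at $\iota_0(x)$ with the normal plane of $Y$ at $x$.
\end{proof}

\subsection{Triviality over a convex set}

Fix $K$ and $Y_n$ as in Lemma~\ref{lem:approximation}.

\begin{proposition}\label{prop:local}
Let $P\subset\R^3$ be a compact convex polytope, and let $c$ be a point of its relative
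interior. Suppose that, for each simplex $s$ of $K$ with $\pi(s)\cap P\neq\emptyset$, the
set $\pi(s)$ contains $c$ and is transverse to $P$ and to each face of $P$ that it meets.
Then, for large $n$, $Y_n$ meets $P\times D^2$ transversely in a trivial disk system.
\end{proposition}

\begin{proof}
Throughout, $n$ is large. Put $d=\dim P$ and $E_n=Y_n\cap(P\times D^2)$, and let $A$ be the
direction space of $P\times D^2$. By Lemma~\ref{lem:approximation}(2), $Y_n$ is transverse
to $P\times D^2$ and to its faces. So $E_n$ is a properly embedded $d$-manifold, and its
tangent spaces accumulate only on intersections of limit planes with $A$. We may assume
that $d\geq1$.

Let $p_j=(c,z_j)$ be the points of $K$ over $c$. A simplex that meets $P\times D^2$ contains
exactly one of them, so $K\cap(P\times D^2)$ is a disjoint union of compact cones $K_j$ with
vertices $p_j$. By Lemma~\ref{lem:approximation}(2), every limit plane at $y\in K_j$
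contains $y-p_j$. Consequently, any vector field $\xi$ that equals $y-p_j$ along each $K_j$
becomes tangent to $E_n$ after a correction that is supported near $K$ and tends uniformly
to zero as $n\to\infty$. We use the flow of such a corrected field twice.

First, choose $\xi$ to lift the radial field $x-c$ on $P$ and to be tangent to
$P\times\partial D^2$. The flow shows that shrinking $P$ toward $c$ by a fixed homothety
does not change the diffeomorphism type of the pair $(P\times D^2,E_n)$. So we may assume
that $K_j\subset P\times\interior D_j$, where the $D_j\subset\interior D^2$ are disjoint
round disks about the points $z_j$. By Lemma~\ref{lem:tube}, it suffices to show that $E_n$
meets each $P\times D_j$ in a trivial system.

Second, take $\xi=y-p_j$ on all of $P\times D_j$. This field points strictly outward along
the boundary of every convex neighborhood of $p_j$. So the flow lets us replace
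$P\times D_j$ by any fixed smaller convex neighborhood $Q$ of $p_j$.

To choose $Q$, let $V$ be the $2$-plane given by Lemma~\ref{lem:approximation}(3) at $p_j$.
By transversality, $A$ has a complement $S$ in $\R^5$ that is parallel to the smallest
simplex containing $p_j$. All limit planes near $p_j$ contain $S$, so they remain transverse
to $V$ if we project $V$ into $A$ along $S$. Thus we may assume that $V\subset A$, and use
coordinates $p_j+A=\R^d\times V$ centered at $p_j$. Each ray of $K_j$ lies in a limit plane
near $p_j$, so $K_j$ meets $0\times V$ only at the origin. Hence there is a small box
$Q=D^d\times D'$, with $D'\subset V$ a disk, such that $D^d\times\partial D'$ misses $K$,
and so misses $E_n$. By the choice of $V$, the projection $E_n\cap Q\to D^d$ is a proper
local diffeomorphism, and therefore a covering. So $E_n\cap Q$ is a disjoint union of
graphs, which is trivial by Example~\ref{ex:graphs}.
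\end{proof}

\subsection{From polyhedra to quadrisections}

It remains to choose the polytope.

\begin{theorem}\label{thm:main}
Every closed $3$-manifold $Y$ smoothly embedded in $S^5$ is isotopic to one in bridge
position. That is, $Y$ admits a bridge quadrisection.
\end{theorem}

\begin{proof}
Identify $\R^3$ with the open upper hemisphere of $S^3$ by $x\mapsto[x,1]$, so that planes
extend to great spheres. Let $\ell_1,\dots,\ell_m$ be linear forms on $\R^4$ that define the
equator and the planes spanned by the projections of the triangles of $K$. Then
\[
Z=\{x\in\R^4:|\ell_1(x)|+\dots+|\ell_m(x)|\leq1\}
\]
is a convex polytope, and its cells are those into which these great spheres cut $S^3$. In
particular, the equator is a union of cells, and so is $\pi(s)$ for each simplex $s$ of $K$.

Let $P$ be a piece of the resulting handle decomposition, with chain
$\sigma_0\subset\dots\subset\sigma_k$. If $P$ misses $\pi(K)$, then $P\times D^2$ misses
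$Y_n$ for large $n$. Otherwise, Lemma~\ref{lem:handles}(2) shows that
$\sigma_k\subset\pi(K)$, and then that $P$ misses the equator. So $P$ is a convex polytope
in $\R^3$. By Lemma~\ref{lem:handles}, each $\pi(s)$ that meets $P$ contains $\sigma_k$, and
hence is transverse to $P$ and contains a fixed point $c\in\sigma_k$ of the relative
interior of $P$. The faces of $P$ are pieces, so transversality holds for them too. Thus
Proposition~\ref{prop:local} applies. As there are finitely many pieces, we may fix $n$ so
that $Y_n\subset S^3\times\interior D^2$ meets every $P\times D^2$ transversely in a trivial
disk system.

Propositions~\ref{prop:unknot} and~\ref{prop:satellite} now give an embedding
$\Psi\colon S^3\times D^2\to S^5$ for which $\Psi(Y_n)$ is in bridge position. Reflecting
$D^2$ if necessary, we may assume that $\Psi$ preserves orientation on
$\R^3\times D^2\subset S^5$. Any two orientation-preserving embeddings of the $5$-ball in
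$S^5$ are ambiently isotopic \cite{Pal60}, and $Y_n$ lies in the unit ball of $\R^5$. Hence
$\Psi(Y_n)$ is isotopic to $Y_n$, and so to $Y$.
\end{proof}

\end{document}
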